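\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand\R{\mathbb R}
\newcommand\rn{\mathbb R^n}
\newcommand\rnp{\mathbb R^{n+1}_+}
\newcommand\cN{\mathcal N}
\newcommand\cQ{\mathcal Q}
\newcommand\eps{\varepsilon}
\newcommand\jb[1]{\langle #1\rangle}
\newcommand\tn[1]{|\!|\!|#1|\!|\!|}
\renewcommand\Re{\operatorname{Re}}
\allowdisplaybreaks

\title[Robin problems with large data]{Strongly nonlinear Robin problems in the half-space with arbitrarily large data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Robin problem for harmonic or polyharmonic functions in $\rnp$, $n\ge2$, is shown to have classical solutions for every smooth decaying datum, however large. The nonlinearity $\cN$ in the boundary condition may have either sign, and may grow like a superlinear power, an exponential or a tower of exponentials. In the harmonic case the solutions are globally Lipschitz continuous, and slower growth is impossible in general. For small data, solutions vanishing at infinity are obtained whenever $\cN(0)=0<\cN'(0)$, for instance for $\cN(t)=te^{t^2}$. Both results rest on an existence theorem for real solutions of Helmholtz type equations with quadratic terms, which includes the long-range case $n=2$. The key to that case is a Rellich inequality for oscillating potentials that decay only like $|x|^{-1/2}$.
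\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the solvability, for data $f$ of any size, of the problem
\begin{equation}\label{P1}
\begin{cases}
\Delta u=0&\text{in }\rnp\\
-\dfrac{\partial u}{\partial x_{n+1}}=\cN(u)+f&\text{on }\partial\rnp,
\end{cases}
\end{equation}
where $n\ge2$, and of its counterpart for polyharmonic functions.

Cianchi, Diebou and Slav\'ikov\'a \cite{CDS} solved \eqref{P1} for a wide class of non-polynomial nonlinearities, by a fixed-point argument in Orlicz spaces. Their theorem has two restrictions. The datum has to be small, and $\cN$ has to vanish at $0$ at least like $|t|^{n/(n-1)}$. The second restriction excludes the functions
\begin{equation}\label{models}
\lambda e^t,\qquad \lambda\sinh t,\qquad \lambda te^{t^2}.
\end{equation}
These arise in conformal geometry, in corrosion modelling \cite{MV} and in the Moser--Trudinger trace inequality, and are a main reason for studying fast growth.

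The first restriction is shared by the potential theoretic literature on equations with a source term, where it is necessary for the existence of positive solutions \cite{BP,KV,NV,Ag}. Recent work addresses the regularity of such solutions up to the finite threshold at which they cease to exist \cite{CS,Xi}. Variational methods give sign-changing solutions for arbitrary data, but in bounded domains and for growths below the critical one \cite{BL}.

Our first result removes both restrictions. If $|\cN'(t)|\to\infty$ as $t\to\infty$ without wild oscillations, then \eqref{P1} has a globally Lipschitz classical solution for \emph{every} Schwartz function $f$. There is one for each large $t$, of the form
\[
u=t-\cN(t)\,x_{n+1}+w,\qquad w\to0\ \text{ at infinity}.
\]
Thus the obstruction to large data disappears once a uniform flux at infinity is allowed. The flux cannot be dispensed with: if $\cN(t)=\cosh t$ or $\cN(t)=|t|^p$ with $p>1$, and $f$ is large and positive, then no solution has sublinear growth.

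Our second result concerns solutions that vanish at infinity. They exist for all small data if $\cN(0)=0<\cN'(0)$. For example, let $n=2$ and $\cN(t)=\lambda te^{t^2}$ with $\lambda>0$, the problem singled out as prototypical in \cite{CDS}. We obtain solutions whose trace behaves like
\[
(\lambda r)^{-1/2}\Re\big(a(\omega)\,e^{i\lambda r+\frac34 i|a(\omega)|^2\log r}\big)\qquad\text{as } r\to\infty,\quad x=r\omega .
\]

Both results are reduced to an equation of Helmholtz type on the boundary,
\begin{equation}\label{model}
(-\Delta)^{1/2}v-v=\alpha_2v^2+\alpha_3v^3+\dots+g\qquad\text{in }\rn .
\end{equation}
Its solutions decay only like $|x|^{-(n-1)/2}$. For the Laplacian, such equations have been solved by contraction arguments \cite{Gu,Ma}, by dual variational methods \cite{EW}, by microlocal analysis \cite{GHSZ} and, for radial solutions, by ordinary differential equations \cite{MMP}. The non-radial results require the nonlinearity to vanish to a sufficiently high order. In \cite{GHSZ}, for instance, its order $p$ must satisfy $(p-1)(n-1)>4$. To our knowledge, they cover neither cubic nor quadratic terms with constant coefficients in the plane. Quadratic terms cannot be avoided in the large data problem, and the plane is the boundary of the physical half-space. We treat them in every dimension $n\ge2$, for the Laplacian as well.

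The main difficulty is the following. For $n=2$, the linearization of \eqref{model} has a potential that oscillates like $r^{-1/2}\cos r$. It resonates with the waves whose angular momentum is close to $\sqrt3\,r/2$, and it cannot be absorbed as a perturbation. We overcome this with a new multiplier, modelled on the Ermakov--Lewis invariant of the Hill equation \cite{Le} and on Alinhac's ghost weight \cite{Al}. Other ingredients are borrowed as well. Vector fields and null forms go back to Klainerman \cite{Kl}, and normal forms to Shatah \cite{Sh}. Coupling a growing high-order norm with an ordinary differential equation for the amplitude is the scheme of Hayashi and Naumkin \cite{HN}. Solutions of linear equations are obtained from a priori estimates by duality.

Our data are smooth, whereas \cite{CDS} allows for rough ones. We make no uniqueness claim. We also do not decide whether large data admit bounded solutions when $\cN$ is odd.

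Section \ref{S:back} fixes notation and collects standard facts. The main results are stated in Section \ref{S:main}. The Rellich inequality is the subject of Section \ref{S:rellich}. Section \ref{S:helm} deals with the Helmholtz type equation, and Section \ref{S:proofs} with the Robin problems.

\section{Functional background}\label{S:back}

\subsection{Function spaces}
We write $r=|x|$, $\jb x=(1+|x|^2)^{1/2}$, and $B_R$ for the ball in $\rn$ of radius $R$ centered at $0$. We set
\[
d=\frac{n-1}2,\qquad N=2n+120,\qquad L=-\Delta-1 .
\]
The letter $Z$ stands for any of the fields $\partial_i$ and $x_i\partial_j-x_j\partial_i$, and $Z^I$ for a product of $|I|$ of them. Define
\[
\|v\|_{j,\sigma}=\sum_{|I|\le j}\|\jb x^\sigma Z^Iv\|_{L^2(\rn)},\qquad
|v|_{j,\sigma}=\sum_{|I|\le j}\|\jb x^\sigma Z^Iv\|_{L^\infty(\rn)} .
\]
Let $X_{j,\sigma}$ be the space of real functions with $\|v\|_{j,\sigma}<\infty$. Our data belong to
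\[
\mathcal A=\{f\in C^\infty(\rn):\ |f|_{j,n+1}<\infty\ \text{for every }j\},
\]
a space that contains the Schwartz class.

Split $\rn$ into $B_1$ and the shells $\{i\le r\le i+1\}$, $i\ge1$, and identify each shell with $[0,1]\times\mathbb S^{n-1}$. The fields $Z$ and the standard derivatives on this fixed manifold are combinations of each other, with coefficients that are smooth uniformly in $i$. Hence the Sobolev, Moser and interpolation inequalities can be applied shell by shell. They give
\begin{equation}\label{sob}
|v|_{j-n,\,d+\sigma}\le C\|v\|_{j,\sigma}
\end{equation}
and, if $|I_1|+|I_2|\le j$,
\begin{equation}\label{prod}
\|Z^{I_1}v_1\,Z^{I_2}v_2\|_{0,\sigma}\le C\big(|v_1|_{0,\sigma_1}\|v_2\|_{j,\sigma-\sigma_1}+|v_2|_{0,\sigma_2}\|v_1\|_{j,\sigma-\sigma_2}\big),
\end{equation}
together with the usual analogue for compositions. If the left-hand side of \eqref{prod} carries a cut-off, the suprema need only be taken on the shells meeting its support. Moreover, if $\|v\|_{N,-1}\le\eps$ and $|v|\le\eps\jb x^{-d}$ on a shell, then on that shell
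\begin{equation}\label{interp}
|Z^Iv|\le C\eps\jb x^{-d+1/8}\qquad\text{for }|I|\le15 .
\end{equation}
Indeed, by \eqref{sob}, the derivatives of order $N-n\ge120$ are bounded by $C\eps\jb x^{-d+1}$.

For $\hbar>0$, let $J=(1-\hbar^2\sum Z^2)^{N/2}$, where the sum runs over all the fields. There exists $\hbar_0\in(0,1)$ such that, for $\hbar\le\hbar_0$ and $|\sigma|\le1$, the operator $J:X_{N,\sigma}\to X_{0,\sigma}$ is an isomorphism, and
\begin{equation}\label{nelson}
\sum_{|I|\le N}\hbar^{|I|}\|Z^Iv\|_{0,\sigma}\le C\|Jv\|_{0,\sigma}
\end{equation}
with $C$ independent of $\hbar$. For $\sigma=0$ this follows from the spectral theorem and Nelson's estimate $\|Z^Iv\|_{L^2}\le C\|(1-\sum Z^2)^{|I|/2}v\|_{L^2}$ for the group of rigid motions \cite{Ne}. The general case follows because conjugation by $\jb x^\sigma$ changes $\hbar Z$ by $O(\hbar)$. By duality, $J$ is also injective on $X_{0,-1}$.

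\subsection{Fourier multipliers}
Let $|D|=(-\Delta)^{1/2}$. A radial multiplier $\mu(|D|)$ will be called \emph{admissible} if its kernel is integrable and is $O(|x|^{-n-1})$ at infinity. It then commutes with the fields $Z$, and is bounded for the norms $|\cdot|_{j,\sigma}$ with $0\le\sigma\le n+1$. By the Schur test, it is also bounded for the norms $\|\cdot\|_{j,\sigma}$ with $|\sigma|\le1$.

Fix $\ell\in\mathbb N$, and $\chi\in C_c^\infty((\frac12,\frac32))$ equal to $1$ near $1$. The multipliers with symbols
\begin{equation}\label{symbols}
K(s)=\frac1{s^\ell-1}-\frac{2/\ell}{s^2-1},\qquad K_1(s)=\frac{1-\chi(s)}{s^\ell-1},\qquad \chi_1(s)=\chi(s)\frac{s^2-1}{s^\ell-1}
\end{equation}
are admissible. Indeed, they are symbols of negative order at infinity, and their only singularity is of the type $|\xi|^\ell$ at $0$. The same holds for $(1+|D|^\ell)^{-1}$ and $|D|^\ell(1-\Delta)^{-\ell}$. In particular, $|D|^\ell$ is defined on $X_{0,-1}$ and on bounded functions, and maps $\mathcal A$ continuously into itself. Multipliers will be denoted by the same letters as their symbols.

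\begin{lem}\label{L:harm}
Let $0\le\sigma<n$, $\frac12\le\nu\le1$ and $j\in\{0,1,2,3\}$. Let $\phi$ be a function such that $|\phi|\le1$ in $B_1$ and $\phi=ae^{ijr}$ outside $B_1$, where $|a|\le r^{-\sigma}$ and $|\nabla a|\le r^{-\sigma-\nu}$. If $\mu$ is admissible, then
\[
|\mu(|D|)\phi-\mu(j)\phi|\le Cr^{-\sigma-1/4}\qquad\text{for }r\ge2 .
\]
If $\mu\in C_c^\infty((0,\infty))$, the right-hand side can be replaced with $Cr^{-\sigma-\nu}$.
\end{lem}

\begin{proof}
The number $\mu(j)$ is the integral of the kernel against $e^{-ijx\cdot y/r}$. For $|y|\le r/2$,
\[
|\phi(x-y)-\phi(x)e^{-ijx\cdot y/r}|\le Cr^{-\sigma}\min\{1,\ |y|r^{-\nu}+|y|^2r^{-1}\}.
\]
The minimum does not exceed $2|y|^{1/2}r^{-1/4}$. Integrate against the kernel, which is a Schwartz function in the second case. The region $|y|\ge r/2$ contributes $O(r^{-\sigma-1})$, since $\sigma<n$.
\end{proof}

\subsection{Polyharmonic extension}\label{SS:ext}
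Let $m\in\mathbb N$ and $\ell=2m-1$. Set
\[
\Psi(s)=\frac{c_m}\pi\int_\R\frac{e^{is\zeta}}{(1+\zeta^2)^m}\,d\zeta,
\]
where $c_m>0$ is such that $\Psi(0)=1$. Note that $c_1=1$. The function $\Psi$ is even, satisfies $(1-\partial_s^2)^m\Psi=2c_m\delta_0$, and equals $e^{-s}$ times a polynomial for $s\ge0$.

Let $v\in C_b^\infty(\rn)$, the space of functions with bounded derivatives of all orders. Then $\mathcal Ev=\Psi(x_{n+1}|D|)v$ is a linear combination of the operators $x_{n+1}^j\partial_{n+1}^j$ applied to the Poisson integral of $v$. It belongs to $C_b^\infty(\overline{\rnp})$, has trace $v$, and tends to $0$ at infinity if $v$ does. Moreover, $\Delta^m\mathcal Ev=0$. On the boundary, its normal derivatives of odd order less than $\ell$ vanish, and
\begin{equation}\label{DtN}
(-1)^m\partial_{n+1}\Delta^{m-1}\mathcal Ev=c_m|D|^\ell v .
\end{equation}

\section{Main results}\label{S:main}

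\subsection{Harmonic functions}
For large data we assume that $\cN(t)$ is smooth for large $t$, and that
\begin{equation}\label{H}
\lim_{t\to\infty}|\cN'(t)|=\infty,\qquad \cN^{(j)}(t)=O\big(|\cN'(t)|^{\frac{j+3}4}\big)\ \text{ as }t\to\infty,\ \text{ for each }j\ge2 .
\end{equation}
The second condition rules out oscillations. It sets no upper bound on the growth of $\cN$.

\begin{thm}\label{T1}{\bf [Arbitrary data]}
Let $n\ge2$, let $\cN$ satisfy \eqref{H}, and let $f\in\mathcal A$. Then, for every sufficiently large $t$, problem \eqref{P1} has a solution
\[
u=t-\cN(t)\,x_{n+1}+w,
\]
where $w\in C_b^\infty(\overline{\rnp})$ tends to $0$ at infinity. Moreover,
\begin{equation}\label{decay}
|w(x,0)|\le C|\cN'(t)|^{-1}\jb x^{-d},
\end{equation}
with $C$ independent of $t$.
\end{thm}

\begin{exam}
Condition \eqref{H} holds for the functions \eqref{models} with any $\lambda\neq0$. It holds for $\pm t^p(\log t)^\gamma$ and $\pm t^pe^{t^\alpha}$ with $p>1$, $\gamma\in\R$ and $\alpha>0$, which are the growths in the examples of \cite{CDS}. It also holds for every iterated exponential. In all these cases $|\cN^{(j)}/\cN'|$ is at most a power of $\log|\cN'|$.
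\end{exam}

The behaviour at infinity of decaying solutions involves a constant $\Gamma$. Given $\ell$, $\alpha_2$ and $\alpha_3$, we set $\Gamma=0$ if $n\ge3$, and
\begin{equation}\label{Gamma}
\Gamma=\frac1\ell\Big[\frac34\alpha_3-\Big(1-\frac1{2^{\ell+1}-2}\Big)\alpha_2^2\Big]\qquad\text{if }n=2 .
\end{equation}

\begin{thm}\label{T2}{\bf [Decaying solutions]}
Let $n\ge2$. Assume that $\cN$ is smooth near $0$, $\cN(0)=0$ and $\kappa=\cN'(0)>0$. Let $f\in\mathcal A$, and let $h$ be a real solution of $\Delta h+\kappa^2h=0$ in $\rn$. If
\[
\eps=|f|_{N,n+1}+|h|_{N+2,d}
\]
is sufficiently small, then \eqref{P1} has a solution $u\in C_b^\infty(\overline{\rnp})$ that tends to $0$ at infinity. Its trace $v$ satisfies
\[
|v|\le C\eps\jb x^{-d},\qquad \|v-h\|_{N,-1}\le C(|f|_{N,n+1}+\eps^2).
\]
There is a continuous function $a:\mathbb S^{n-1}\to\mathbb C$ such that
\begin{equation}\label{far}
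\Big|v(r\omega)-(\kappa r)^{-d}\Re\big(a(\omega)e^{i\kappa r+i\Gamma|a(\omega)|^2\log r}\big)\Big|\le C\eps r^{-d-1/4}\qquad\text{for }r\ge1 .
\end{equation}
Here $\Gamma$ is computed with $\ell=1$ and $\alpha_j=\cN^{(j)}(0)/(j!\,\cN'(0))$.
\end{thm}

\begin{rem}
Let $f=0$ and $h=sh_0$, where $h_0=\Re\int_{\mathbb S^{n-1}}e^{i\kappa\omega\cdot x}b(\omega)\,d\omega$ and $b$ is smooth. By stationary phase, $h_0=(\kappa r)^{-d}\Re(a_0e^{i\kappa r})+O(r^{-d-1})$ for some $a_0$, and $h$ is allowed in Theorem \ref{T2} for small $s$. As $s\to0$, one has $v/s\to h_0$ locally uniformly, whence $a/s\to a_0$ by \eqref{far}. Thus the homogeneous problem has non-radial decaying solutions, and the logarithmic phase does occur when $\Gamma\ne0$.
\end{rem}

\subsection{Polyharmonic functions}
Let $m\in\mathbb N$ and $\ell=2m-1$. The problem of order $2m$ reads
\begin{equation}\label{Pm}
\begin{cases}
\Delta^mu=0&\text{in }\rnp\\
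\partial_{n+1}\Delta^ju=0,\quad j=0,\dots,m-2,&\text{on }\partial\rnp\\
(-1)^m\partial_{n+1}\Delta^{m-1}u=\cN(u)+f&\text{on }\partial\rnp .
\end{cases}
\end{equation}
It agrees with \eqref{P1} if $m=1$. No relation between $m$ and $n$ is needed.

\begin{thm}\label{T3}{\bf [Problems of any order]}
Let $n\ge2$ and $m\in\mathbb N$. Theorem \ref{T1} holds for problem \eqref{Pm}, with
\[
u=t+(-1)^m\cN(t)\,\frac{x_{n+1}^\ell}{\ell!}+w .
\]
Theorem \ref{T2} holds for problem \eqref{Pm}, with $\kappa=(\cN'(0)/c_m)^{1/\ell}$ and with $\Gamma$ computed for $\ell=2m-1$.
\end{thm}

The growth of order $\ell$ in Theorems \ref{T1} and \ref{T3} is the least possible in general.

\begin{prop}\label{P:sharp}{\bf [Optimality of the growth]}
Let $\cN$ be continuous, with $\cN(t)/|t|\to+\infty$ as $|t|\to\infty$. There is a constant $C$ such that, if $f\in\mathcal A$ and $\int_{\rn}f\jb x^{-n-1}dx>C$, then \eqref{Pm} has no solution $u\in C^{2m}(\overline{\rnp})$ with $u(X)=o(|X|^\ell)$ as $|X|\to\infty$.
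\end{prop}

\subsection{The equation on the boundary}
The existence theorems above follow from the next result. Its polynomial dependence on the parameter $M$ is what makes large data accessible.

\begin{thm}\label{T4}{\bf [Helmholtz type equations]}
Let $n\ge2$ and $\ell\in\mathbb N$. There are constants $\delta_0>0$ and $P>C_0>0$, depending only on $n$ and $\ell$, with the following property. Let $M\ge2$. Let $V_0,g,h\in C_b^\infty(\rn)$ and $\cQ\in C_b^\infty(\rn\times[-1,1])$ be real, and assume that:

{\rm(i)} $|V_0|_{N,n+1}\le M$ and $\jb x^{1/2}|V_0|+|x\cdot\nabla V_0|\le\delta_0$;

{\rm(ii)} $\cQ(x,s)=s^2\big(\alpha_2+\alpha_3s+s^2\cQ_1(s)+\cQ_2(x,s)\big)$, where
\[
|\alpha_2|+|\alpha_3|+\|\cQ_1\|_{C^N}+\sum_{j\le N}\sup_s|\partial_s^j\cQ_2(\cdot,s)|_{N,n+1}\le M;
\]

{\rm(iii)} $Lh=0$ and $\eps_0:=|g|_{N,n+1}+|h|_{N+2,d}\le M^{-P}$.

\noindent Then the equation
\begin{equation}\label{E}
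|D|^\ell v-v=V_0v+\cQ(x,v)+g\qquad\text{in }\rn
\end{equation}
has a real solution $v\in C_b^\infty(\rn)$ such that $\|v\|_{N,-1}+|v|_{0,d}\le M^{C_0}\eps_0$. It satisfies \eqref{far} with $\kappa=1$ and with $C\eps$ replaced by $M^{C_0}\eps_0$. If $V_0=0$, then $\|v-h\|_{N,-1}\le M^{C_0}(|g|_{N,n+1}+\eps_0^2)$.
\end{thm}

\begin{rem}
The choice $\ell=2$ is allowed. It yields non-radial decaying solutions of $-\Delta v=v\pm v^3$ and of $-\Delta v=v+v^2$ in $\R^2$, together with their asymptotics.
\end{rem}

\section{A Rellich inequality with an oscillating potential}\label{S:rellich}

Let $V$ be a real function on $\R^2$, and let $(r,\theta)$ be polar coordinates. Denote by $\mathfrak n(V)$ the least $\eps$ such that $|V|+|\nabla V|\le\eps$ in $B_1$ and, for $r\ge1$,
\begin{equation}\label{V}
\begin{gathered}
|\partial_r^iV|\le\eps r^{-1/2},\qquad |\partial_\theta^j\partial_r^iV|\le\eps r^{-3/8}\qquad(i\le3,\ j\le12),\\
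|\partial_r^i(\partial_r^2V+V)|\le\eps r^{-3/2}\qquad(i\le1).
\end{gathered}
\end{equation}
The model at infinity is $r^{-1/2}\cos r$.

\begin{prop}\label{P:rellich}
There are constants $\delta_1\in(0,\frac12)$ and $C$, depending only on $n$, with the following property. Let $M\ge1$, and let $W_0\in C^1(\rn)$ satisfy $|W_0|+|x\cdot\nabla W_0|\le\delta_1$ and $\jb x|W_0|\le M$. Assume that $\mathfrak n(V)\le(\delta_1/M)^2$ if $n=2$, and that $V=0$ if $n\ge3$. Then
\begin{equation}\label{rellich}
\|\phi\|_{H^1(\rn)}\le C\|(L-W_0-V)\phi\|_{0,1}\qquad\text{for all real }\phi\in C_c^\infty(\rn).
\end{equation}
\end{prop}

\begin{proof}
Set $G=(\Delta+1+W_0+V)\phi$. Testing with $\phi$ gives $\|\nabla\phi\|_{L^2}^2\le2\|\phi\|_{L^2}^2+\|G\|_{L^2}\|\phi\|_{L^2}$. It thus suffices to prove that
\begin{equation}\label{goal}
\|\phi\|_{L^2}^2\le C\|G\|_{0,1}\|\phi\|_{H^1}+C\delta_1\|\phi\|_{H^1}^2 .
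\end{equation}
If $V=0$, this follows from Rellich's identity
\begin{equation}\label{rid}
\int(\Delta+1+W_0)\phi\,\big(2x\cdot\nabla\phi+(n-2)\phi\big)\,dx=-\int(2+2W_0+x\cdot\nabla W_0)\phi^2\,dx .
\end{equation}
Assume from now on that $n=2$, and set $\nu=\delta_1/M$ and $\eps=\nu^2$.

\emph{Step 1. An identity.} Regard $y=r^{1/2}\phi$ as a function of $r$ with values in the real space $L^2(\mathbb S^1)$, whose norm and scalar product are denoted by $\|\cdot\|$ and $(\cdot,\cdot)$. Primes stand for $\partial_r$, and $k=-i\partial_\theta$. Then
\[
r^{1/2}(\Delta+1+V)\phi=y''+Hy,\qquad H=H_0+V,\qquad H_0=1-\frac{k^2-1/4}{r^2}.
\]
Let $\beta(r)$ be a smooth family of symmetric operators, with $\beta=r$ for $r\le1$. Then
\begin{equation}\label{erm}
\int_0^\infty(y''+Hy,\,2\beta y'-\beta'y)\,dr=-\int_0^\infty(Ty,y)\,dr+\int_1^\infty([\beta,H]y,y')\,dr,
\end{equation}
where
\[
T=\tfrac12\beta'''+2\beta'H+\beta H' .
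\]
For $\beta\equiv r$ this is \eqref{rid} with $V$ in the place of $W_0$, since $2H_0+rH_0'=2$. For the remaining part $\beta-r$, which vanishes near $0$, it follows by integration by parts.

\emph{Step 2. The multiplier.} For $r\ge1$, consider the following even functions of $k$:
\[
q=1-4H_0=\frac{4k^2-1}{r^2}-3,\qquad p=\sqrt r\,q,\qquad \lambda=\frac{\jb q}{\sqrt r\jb p},\qquad \varrho=\jb q+\frac{\sqrt r}{\jb p^2}.
\]
The resonance is located at $q=0$. One has $\jb q\le\jb p\le\sqrt r\jb q$. Distinguishing the cases $|q|\le1$ and $|q|\ge1$ in the last inequality below, we get
\begin{equation}\label{lam}
r^{-1}\le\lambda\le r^{-1/2},\qquad r^{3/2}\lambda^2\le C\varrho .
\end{equation}
Let $\zeta(r)$ be smooth, equal to $0$ for $r\le1$ and to $1$ for $r\ge2$. Define
\[
\gamma=-\nu\zeta\arctan p,\qquad a=r(1+\gamma),\qquad c=\frac{2\zeta a\sqrt r\,p}{1+p^2},\qquad S=V+V^2,
\]
and
\begin{equation}\label{beta}
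\beta=a+\tfrac12(cS+Sc).
\end{equation}
Since $|\partial_r^i\partial_k^jp|\le C\jb p\lambda^{i+j}$ for $j\le1$, we have
\begin{equation}\label{symb}
|\partial_r^i\partial_k^j\gamma|\le C\nu\lambda^{i+j},\qquad |\partial_r^i\partial_k^jc|\le Cr^{3/2}\jb p^{-1}\lambda^{i+j}\qquad(i\le3,\ j\le1).
\end{equation}
Likewise, $|\partial_k\varrho^{1/2}|\le C\lambda\varrho^{1/2}$.

\emph{Step 3. Commutators.} Let $U$ denote any of the functions $\partial_r^iV$ and $\partial_r^iS$ with $i\le3$. By \eqref{V}, its $j$-th Fourier coefficient is $O(\eps r^{-3/8}\jb j^{-12})$. When $k$ is changed by $j$, the quantities $\jb q$ and $\jb p$ change at most by a factor $C\jb j^2$. Young's inequality for sequences therefore gives two bounds. Let $e$ be one of the weights $1$, $r^{3/2}\jb p^{-1}$ and $\varrho^{1/2}$, and let $\mu$ be a multiplier with $|\partial_k\mu|\le Ce\lambda$. Then
\[
\|e\,(\partial_\theta^iU)\,y\|\le C\eps r^{-3/8}\|ey\|\quad(i\le2),\qquad \|[\mu,U]y\|\le C\eps r^{-3/8}\|e\lambda y\| .
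\]
Note that $[H_0,U]=r^{-2}(2U_\theta\partial_\theta+U_{\theta\theta})$ and $\jb k\le Cr\jb q$. From \eqref{lam}, \eqref{symb} and the bound $|U|\le C\eps r^{-1/2}$ we deduce, for $\tilde c\in\{c,c'\}$, that
\begin{gather}
\|\varrho^{1/2}Uy\|\le C\eps r^{-1/2}\|\varrho^{1/2}y\|,\qquad \|[\tilde c,U]y\|\le C\eps r^{3/8}\|\varrho^{1/2}y\|,\label{c1}\\
\|[a,V]y\|+\|\tilde c\,[U,H_0]y\|+\|[U,H_0]\tilde cy\|\le C\eps r^{-1/8}\|\varrho^{1/2}y\| .\label{c2}
\end{gather}
Now,
\[
[\beta,H]=[a,V]+\tfrac12\big(c[S,H_0]+[S,H_0]c+[c,V]S+S[c,V]\big).
\]
Hence
\begin{equation}\label{c3}
\|[\beta,H]y\|\le C\eps\|\varrho^{1/2}y\| .
\end{equation}

\emph{Step 4. The operator $T$.} Call a quadratic form negligible if it is bounded by $C\eps\|\varrho^{1/2}y\|^2$. By \eqref{c1}, the form $(U\mu y,y)$ is negligible for every multiplier with $|\mu|\le C\sqrt r\varrho$. For $\tilde V\in\{V,V'\}$, one has
\begin{align*}
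\big((\tilde cU+U\tilde c)H_0y,y\big)&=2(U\tilde cH_0y,y)+\big(\tilde c[U,H_0]y,y\big),\\
\big((\tilde cU+U\tilde c)\tilde Vy,y\big)&=2(U\tilde V\tilde cy,y)+\big([\tilde c,\tilde V]y,Uy\big).
\end{align*}
The last terms are negligible, by \eqref{c1} and \eqref{c2}. The same applies with $H_0'=\frac2r(1-H_0)$ in the place of $H_0$. Thus, in $(Ty,y)$, all multipliers can be moved to the right of the functions.

By \eqref{lam} and \eqref{symb},
\[
|a'|+|cH_0'|\le C\sqrt r,\qquad |c^{(i)}|\jb q\le Cr^2\lambda^2\le C\sqrt r\varrho\quad(1\le i\le3).
\]
So the terms containing $a'V$, $cH_0'$ or a derivative of $c$ are negligible. Since $2H_0=\frac12(1-q)$, the form $(Ty,y)$ agrees, up to negligible terms, with that of $T_1+T_2+T_3$, where
\begin{gather*}
T_1=2(1+\gamma)+2r\gamma'H_0+\tfrac12a''',\qquad T_2=\big(\tfrac12S'''+\tfrac12S'+2S'V+SV'\big)c,\\
T_3=V'\big(a-\tfrac12cq\big)-VV'cq .
\end{gather*}

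By \eqref{V},
\[
\tfrac12(S'''+S')=-3VV'+O(\eps r^{-3/2}),\qquad 2S'V+SV'=3VV'+O(\eps r^{-3/2}).
\]
The terms $3VV'$ cancel; this is the purpose of the addend $V^2$ in $S$. As $|c|\le Cr^{3/2}$, the form of $T_2$ is negligible.

Next, $a-\frac12cq=a\jb p^{-2}$ for $r\ge2$, so that $|a-\frac12cq|\le C\sqrt r\varrho$ for all $r\ge1$. Also, $|cq|\le Cr$. Hence the form of $T_3$ is negligible.

Finally, $|\gamma|+|a'''|\le C\nu$ and $p'=-\frac32(q+4)r^{-1/2}$. For $r\ge2$ we thus have
\[
2r\gamma'H_0=\tfrac34\nu\sqrt r\,\jb p^{-2}(4-3q-q^2)\ge\nu\sqrt r\jb p^{-2}-C\nu,
\]
whereas $|r\gamma'H_0|\le C\nu\jb q$ for $1\le r\le2$. Altogether,
\begin{equation}\label{Tlow}
(Ty,y)\ge2\|y\|^2+(\nu-C\eps)\|\varrho^{1/2}y\|^2-C\nu\|\jb q^{1/2}y\|^2\qquad\text{for }r\ge1 .
\end{equation}
For $r\le1$ one simply has $T=2+O(\eps)$.

\emph{Step 5. Conclusion.} Observe that $\int_1^\infty(\|y'\|^2+\|\jb q^{1/2}y\|^2)\,dr\le C\|\phi\|_{H^1}^2$. If $\delta_1$ is small, then $\eps$ is much smaller than $\nu$. So \eqref{erm}, \eqref{c3} and \eqref{Tlow} give
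\[
2\|\phi\|_{L^2}^2\le\Big|\int_0^\infty\big(r^{1/2}(G-W_0\phi),\,2\beta y'-\beta'y\big)\,dr\Big|+C\nu\|\phi\|_{H^1}^2 .
\]
One has $2ry'-y=2r^{1/2}x\cdot\nabla\phi$. The operators $\beta-r$ and $\beta'-1$ vanish for $r\le1$ and have norm at most $C\nu r$. Therefore $G$ contributes at most $C\|G\|_{0,1}\|\phi\|_{H^1}$. By an integration by parts as in \eqref{rid}, $W_0\phi$ contributes at most $C(\delta_1+\nu M)\|\phi\|_{H^1}^2$. Since $\nu M=\delta_1$, inequality \eqref{goal} follows.
\end{proof}

\begin{lem}\label{L:inv}
Let $W=W_0+V$ be as in Proposition \ref{P:rellich}, with $|W|_{0,1}<\infty$. For every $G\in H^{-1}(\rn)$, the equation $(L-W)U=G$ has a solution $U=\mathcal R_WG$ of least norm in $X_{0,-1}$, and
\[
\|\mathcal R_WG\|_{0,-1}\le C\|G\|_{H^{-1}} .
\]
The linear operator $\mathcal R_W$ depends continuously on $W$, with respect to $|\cdot|_{0,1}$.
\end{lem}

\begin{proof}
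Complete $C_c^\infty(\rn)$ with respect to the norm $\|(L-W)\phi\|_{0,1}$. By \eqref{rellich}, the resulting Hilbert space embeds in $H^1$ and does not depend on $W$. It contains a unique $\psi$ such that $\int\jb x^2(L-W)\psi\,(L-W)\phi\,dx=\langle G,\phi\rangle$ for all $\phi$. The function $U=\jb x^2(L-W)\psi$ solves the equation and obeys the bound. It is orthogonal in $X_{0,-1}$ to the solutions of the homogeneous equation, and so has least norm. The continuity follows from that of the bilinear form.
\end{proof}

\section{Proof of Theorem \ref{T4}: the equation on the boundary}\label{S:helm}

Throughout this section, $C$ depends only on $n$ and $\ell$. The relations $A\lesssim B$ and $A=O(B)$ mean that $|A|\le M^CB$. We take $\hbar=\delta_0/M$ in the definition of $J$, where $\delta_0\le\min\{\hbar_0,\delta_1/2\}$ will be fixed in Step 4. We may assume that $\eps_0>0$.

\subsection*{Step 1. A fixed-point problem}
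Fix an integer $R\ge2$. Let $\eta(x)=\eta_0(r/R)$, where $\eta_0$ is smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Then $|Z^I\eta|\le C\jb x^{-1}$ for $1\le|I|\le N$. No estimate below depends on $R$, except for the compactness assertions. On $X_{N,-1}$ we use the equivalent norm
\[
\tn v=\|v\|_{N,-1}+\sup_{B_{4R}}\jb x^d|v| .
\]
For $\tn v\le1$ and $\tau\in[0,1]$, set
\[
F=\tau\big(V_0v+\eta\cQ(x,v)+g\big),\qquad z=\chi(|D|)v,\qquad w=v-KF,\qquad W=\frac{2\tau}\ell V_0+V .
\]
Here $V=0$ if $n\ge3$, and
\[
V=\vartheta\,\frac{4\tau\alpha_2}\ell\,\eta z\qquad\text{if }n=2,
\]
where $\vartheta$ is the largest number in $(0,1]$ for which $\mathfrak n(V)\le(\delta_1/2M)^2$. Lemma \ref{L:inv} applies to $W$, and we define
\[
\Phi_\tau(v)=\tau h+KF+J^{-1}\mathcal R_W\Big(\frac2\ell JF-WJ(w-\tau h)\Big).
\]

The map $(\tau,v)\mapsto\Phi_\tau(v)$ is continuous and compact, and $\Phi_0=0$. Indeed, $F$ stays bounded in $X_{N,1}$, and $K:X_{N,0}\to X_{N,-1}$ is compact. The argument of $\mathcal R_W$ stays bounded in $X_{0,1}$, which embeds compactly in $H^{-1}$. Finally, the map $v\mapsto\eta z$ is compact into $C^{15}(\overline{B_{2R}})$.

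Let $v$ be a fixed point, and let $U=J(w-\tau h)$. Then
\begin{equation}\label{U}
U=\mathcal R_WG,\qquad G=\frac2\ell JF-WU .
\end{equation}
Hence $LU=\frac2\ell JF$. Since $J$ is injective and commutes with $L$, and $Lh=0$, we get $Lw=\frac2\ell F$. By \eqref{symbols}, it follows that $|D|^\ell v-v=F$, whatever $\vartheta$ is. In particular,
\begin{equation}\label{split}
v-z=K_1F,\qquad Lz=\chi_1F .
\end{equation}
Set
\[
\eps=\tn v+\eps_0,\qquad \eps_1=\|v\|_{N,-1}+\eps_0+\eps^2 .
\]
In Steps 2--4 we assume that $\eps\le M^{-C}$ for a sufficiently large $C$, and we prove that
\begin{equation}\label{apriori}
\|v\|_{N,-1}+|v|_{0,d}\lesssim\eps_0+\eps^2 .
\end{equation}
Note that $\eps_1\le2\eps$.

\subsection*{Step 2. Preliminary bounds}
By \eqref{sob}, $|v|\le C\|v\|_{N,-1}\jb x^{1-d}$. The kernel of $\chi(|D|)$ is a Schwartz function. Together with \eqref{interp}, this gives
\begin{equation}\label{zb}
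|\nabla^iz|\le C\eps\jb x^{-d},\qquad |Z^Iz|\le C\eps\jb x^{-d+1/8}\qquad\text{in }B_{3R},\quad\text{for }i,|I|\le15 .
\end{equation}
Since $z$ and $Lz$ have compact spectrum, any global weighted bound for them also holds for their gradients up to a fixed order. This will be used without further mention.

By (i)--(iii),
\begin{equation}\label{Fexp}
F=\tau\eta\big(\alpha_2v^2+\alpha_3v^3+O(v^4)\big)+O\big(\eps_1\jb x^{-d-2}\big).
\end{equation}
Hence, by \eqref{split},
\begin{equation}\label{low}
|F|+|v-z|+|Lz|\lesssim\eps_1\jb x^{-d-1/2}.
\end{equation}
By \eqref{prod}, $\|\eta\cQ(x,v)\|_{N,-1/2}\lesssim\eps^2$. Therefore
\begin{equation}\label{high}
\|F\|_{N,-1/2}+\|KF\|_{N,-1/2}+\|v-z\|_{N,-1/2}+\|Lz\|_{N,-1/2}\lesssim\eps .
\end{equation}

\subsection*{Step 3. The amplitude}
For $r\ge1$, define $A=e^{-ir}(1-i\partial_r)(r^dz)$. Then $z=r^{-d}\Re(Ae^{ir})$, and
\begin{equation}\label{A}
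\partial_rA=ie^{-ir}(r^dLz-E),\qquad E=r^{d-2}\big(d(d-1)-\Delta_{\mathbb S^{n-1}}\big)z .
\end{equation}
The Sobolev inequality on each shell, followed by the Cauchy--Schwarz inequality, gives
\begin{equation}\label{Eb}
\int_1^\infty\sup_\omega|E(r\omega)|\,dr\le C\|v\|_{N,-1}.
\end{equation}
For $1\le r\le3R$, it follows from \eqref{zb} and \eqref{low} that
\[
|E|\le C\eps r^{-15/8},\qquad |A|\le C\eps,\qquad |\nabla A|\lesssim\eps r^{-1/2}.
\]
The angular part of $\nabla A$ is in fact $O(\eps r^{-7/8})$.

One has
\[
\eta z^2=\tfrac12\eta r^{-2d}\big(|A|^2+\Re(A^2e^{2ir})\big),\qquad \chi_1(0)=\chi_1(2)=0 .
\]
Lemma \ref{L:harm}, with $\nu=\frac12$, thus yields $\chi_1(\eta z^2)=O(\eps^2\jb x^{-2d-1/2})$. By \eqref{Fexp} and \eqref{low},
\begin{equation}\label{F2}
F=\tau\alpha_2\eta z^2+O\big(\eps_1\jb x^{-2d-1/2}+\eps_1\jb x^{-d-2}\big).
\end{equation}
Consequently,
\begin{equation}\label{Lz}
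|Lz|\lesssim\eps_1\jb x^{-d-3/2}\quad\text{if }n\ge3,\qquad |Lz|\lesssim\eps_1\jb x^{-3/2}\quad\text{if }n=2 .
\end{equation}

Let $n=2$. Since $\partial_r^2z+z=-Lz-r^{-1}\partial_rz-r^{-2}\partial_\theta^2z$, the bounds \eqref{zb} and \eqref{Lz} imply that $\mathfrak n(\eta z)\lesssim\eps$. Hence
\[
\vartheta=1 .
\]
Moreover, \eqref{A} and \eqref{Lz} now give $|\nabla A|\lesssim\eps r^{-7/8}$ for $1\le r\le3R$. A second application of Lemma \ref{L:harm} shows that $\chi_1(\eta z^2)=O(\eps^2\jb x^{-15/8})$. The same lemma, \eqref{split} and \eqref{F2} give
\[
v-z=\frac{\tau\alpha_2\eta}{2r}\Big(-|A|^2+\frac{\Re(A^2e^{2ir})}{2^\ell-1}\Big)+O(\eps_1r^{-5/4}).
\]
Insert this into the expansion
\[
F=\tau\eta\big(\alpha_2z^2+2\alpha_2z(v-z)+\alpha_3z^3\big)+O\big(\eps_1\jb x^{-2}\big).
\]
The cubic terms consist of first and third harmonics. As $\chi_1(1)=2/\ell$ and $\chi_1(3)=0$, Lemma \ref{L:harm} yields
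\[
Lz=2\Gamma(r)\,r^{-3/2}|A|^2\Re(Ae^{ir})+O(\eps_1r^{-7/4})\qquad\text{for }r\ge2 .
\]
Here $\Gamma(r)$ is the real number \eqref{Gamma}, with $\alpha_j$ replaced by $\tau\eta\alpha_j$. By \eqref{A},
\[
\partial_rA=\frac{i\Gamma(r)}r|A|^2\big(A+\bar Ae^{-2ir}\big)+O\big(\eps_1r^{-5/4}+|E|\big).
\]
The oscillating term is removed by setting $\tilde A=A+\frac{\Gamma(r)}{2r}|A|^2\bar Ae^{-2ir}$. We obtain
\begin{equation}\label{ode}
\partial_r\tilde A=\frac{i\Gamma(r)}r|\tilde A|^2\tilde A+O\big(\eps_1r^{-5/4}+|E|\big)\qquad\text{for }r\ge2 .
\end{equation}
If $n\ge3$, equation \eqref{ode} holds with $\Gamma(r)=0$ and $\tilde A=A$, by \eqref{A} and \eqref{Lz}.

The first term on the right-hand side of \eqref{ode} does not affect $|\tilde A|$. Also, $|A|\le C\|v\|_{N,-1}$ for $r=2$. Hence $|A|\lesssim\eps_1$ for all $r\ge2$, by \eqref{Eb}. With \eqref{low}, this proves that
\begin{equation}\label{sup}
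|v|_{0,d}\lesssim\|v\|_{N,-1}+\eps_0+\eps^2 .
\end{equation}

\subsection*{Step 4. The derivatives of highest order}
In this step, the constants that multiply $\delta_0$ do not depend on $\delta_0$. We have $U=Jv-KJF-\tau Jh$. Since $\vartheta=1$, the function $G$ in \eqref{U} equals $\frac{2\tau}\ell(G_1+G_2)$, where
\[
G_1=[J,V_0]v+V_0KJF+\tau V_0Jh+Jg,\qquad G_2=J\big(\eta\cQ(x,v)\big)-2\alpha_2\eta zU .
\]
The last term in $G_2$ is absent if $n\ge3$. By \eqref{nelson} and (i),
\[
\|[J,V_0]v\|_{0,0}\le C\hbar M\|Jv\|_{0,-1}=C\delta_0\|Jv\|_{0,-1}.
\]
Since $|V_0|\le\delta_0\jb x^{-1/2}$, we deduce, first for $JF$ and then for $G_1$, that
\begin{equation}\label{G1}
\|JF\|_{0,-1/2}+\|G_1\|_{0,0}\le C\delta_0\|Jv\|_{0,-1}+M^C(\eps_0+\eps^2).
\end{equation}

Call a function \emph{harmless} if it has the form $(L-W)G'+G''$, with $\|G'\|_{0,-1}+\|G''\|_{0,0}\lesssim\eps^2$. We claim that $G_2$ is harmless.

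If $n\ge3$, then $|v|\le\eps\jb x^{-1}$ in $B_{4R}$. Thus $\|G_2\|_{0,0}\lesssim\eps^2$, by \eqref{prod}.

Let $n=2$. By \eqref{prod}, \eqref{zb}, \eqref{low} and \eqref{high},
\[
\|\eta(\cQ(x,v)-\alpha_2v^2)\|_{N,0}+\|\eta(v^2-z^2)\|_{N,0}+\|\eta z\,J(w-z)\|_{0,0}\lesssim\eps^2 .
\]
It remains to consider $J(\eta z^2)-2\eta zJz+2\tau\eta zJh$. Expand it by the Leibniz rule. The terms in which $\eta$ is differentiated carry a factor $\jb x^{-1}$, and are harmless by \eqref{prod}. The terms in which $N$ derivatives fall on one factor $z$ cancel. All the other terms are multiples of $\eta z_1z_2$, where either
\[
z_1=Z^{I_1}z,\quad z_2=Z^{I_2}z,\qquad |I_1|,|I_2|\le N-1,\quad |I_1|+|I_2|\le N,
\]
or $z_1=z$ and $z_2=Jh$.

Set $\Pi=z_1z_2+2\nabla z_1\cdot\nabla z_2$. A direct computation shows that
\begin{equation}\label{nf}
3z_1z_2=-L\Pi+4\big(\Delta z_1\Delta z_2-D^2z_1:D^2z_2\big)+\mathcal F .
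\end{equation}
Here $\mathcal F$ is a sum of products of a derivative of $Lz_1$ or $Lz_2$, of order at most one, with a derivative of the other function, of order at most two. By \eqref{prod}, \eqref{zb}, \eqref{low} and \eqref{high},
\[
\|\eta\mathcal F\|_{0,0}+\|\eta\Pi\|_{0,-1/2}+\|[L,\eta]\Pi\|_{0,0}\lesssim\eps^2 .
\]
Since $|W|\lesssim\jb x^{-1/2}$, the function
\[
\eta L\Pi=(L-W)(\eta\Pi)+W\eta\Pi-[L,\eta]\Pi
\]
is harmless.

The middle term in \eqref{nf} is a sum of Jacobians of first derivatives of $z_1$ and $z_2$. Written in polar coordinates, it is bounded by $C\jb x^{-1}|Z\nabla z_1||Z\nabla z_2|$, with summation over the fields. In the first case above, each product $Z\nabla z_1\,Z\nabla z_2$ is a sum of terms $Z^{I_1'}\tilde z_1\,Z^{I_2'}\tilde z_2$ with $|I_1'|+|I_2'|\le N-2$. Each $\tilde z_i$ has the form $Z^I\nabla z$ with $|I|\le2$. These functions are bounded by $C\eps$ in $B_{3R}$ and in $X_{N-2,-1}$. So \eqref{prod} shows that $\eta$ times the middle term has $L^2$ norm $O(\eps^2)$. In the second case the same holds because $|Jh|_{2,1/2}\le C\eps_0$. The claim follows.

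Now $U$ is the solution of least norm of $(L-W)U=G$. Comparing it with the solution $\frac{2\tau}\ell\big(G'+\mathcal R_W(G_1+G'')\big)$, we find that
\begin{equation}\label{Ub}
\|U\|_{0,-1}\le C\|G_1\|_{0,0}+M^C\eps^2 .
\end{equation}
Since $Jv=U+KJF+\tau Jh$, inequalities \eqref{G1} and \eqref{Ub} give
\[
\|Jv\|_{0,-1}\le C\delta_0\|Jv\|_{0,-1}+M^C(\eps_0+\eps^2).
\]
Fix $\delta_0$ so that $C\delta_0\le\frac12$. Then \eqref{nelson} and \eqref{sup} yield \eqref{apriori}. If $V_0=0$, then $G_1=Jg$, and the same argument gives
\begin{equation}\label{close}
\|v-\tau h\|_{N,-1}\lesssim|g|_{N,n+1}+\eps^2 .
\end{equation}

\subsection*{Step 5. Conclusion}
Let $M^{C_1}$ be the constant in \eqref{apriori}. If $P$ is large, then every fixed point of $\Phi_\tau$ with $\tn v\le4M^{C_1}\eps_0$ satisfies $\eps^2\le\eps_0$, and hence $\tn v\le2M^{C_1}\eps_0$. By the Leray--Schauder theorem, $\Phi_1$ has a fixed point $v_R$ in this ball.

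Let $R\to\infty$. By \eqref{apriori}, a subsequence converges boundedly and locally uniformly to a solution $v$ of \eqref{E}. The bounds \eqref{apriori} and \eqref{close} pass to the limit. The identity $v=\chi(|D|)v+K_1F$ and a bootstrap argument in H\"older spaces show that $v\in C_b^\infty(\rn)$.

Steps 2 and 3 apply to $v$ with $\eta=\tau=1$, and now $|E|\lesssim\eps_0r^{-15/8}$ for all $r\ge1$. By \eqref{ode}, $|\tilde A(r\omega)|$ converges uniformly to a limit $\rho(\omega)$, with error $O(\eps_0r^{-1/4})$. Consequently,
\[
\partial_r\big(\tilde Ae^{-i\Gamma\rho^2\log r}\big)=O(\eps_0r^{-5/4}).
\]
The function in parentheses thus converges, at the rate $O(\eps_0r^{-1/4})$, to a continuous function $a$ with $|a|=\rho$. Together with \eqref{low}, this gives \eqref{far}. Enlarging $P$, if necessary, completes the proof.\qed

\section{Proofs of the results on the Robin problems}\label{S:proofs}

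\begin{proof}[Proof of Theorems \ref{T1}, \ref{T2} and \ref{T3}]
We consider problem \eqref{Pm} for any $m\ge1$. By Subsection \ref{SS:ext}, the function
\[
u=t+(-1)^m\cN(t)\frac{x_{n+1}^\ell}{\ell!}+\mathcal Ev
\]
solves it, provided that $v\in C_b^\infty(\rn)$ and
\begin{equation}\label{red}
c_m|D|^\ell v=\cN(t+v)-\cN(t)+f\qquad\text{in }\rn .
\end{equation}

\emph{Small data.} Take $t=0$. Modifying $\cN$ away from $0$, we may assume that it is smooth. In the variable $\kappa x$, equation \eqref{red} takes the form \eqref{E}, with $V_0=0$, $\cQ(s)=\cN(s)/\cN'(0)-s$ and $g=f(\cdot/\kappa)/\cN'(0)$. Theorem \ref{T4} gives all the assertions.

\emph{Arbitrary data.} Let $t$ be large, and set
\[
\mu=\cN'(t),\qquad \cN_t(s)=\cN(t+s/\mu)-\cN(t)-s .
\]
By \eqref{H}, the function $|\cN'|^{-1/4}$ is Lipschitz continuous for large arguments. Hence $|\cN'|\le16|\mu|$ on an interval centered at $t$, of length comparable to $|\mu|^{-1/4}$. Using \eqref{H} again, we obtain
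\begin{equation}\label{Nt}
\cN_t(0)=\cN_t'(0)=0,\qquad |\cN_t^{(j)}(s)|\le C_j|\mu|^{-3/4}\quad\text{for } j\ge2,\ |s|\le c|\mu|^{3/4},
\end{equation}
with constants independent of $t$. The function $\tilde v=\mu v$ has to solve
\[
\frac{c_m}\mu|D|^\ell\tilde v=\tilde v+\cN_t(\tilde v)+f .
\]

We first solve this equation up to an error of any prescribed order. Define $v_0=0$ and
\[
v_{i+1}=\frac{c_m}\mu|D|^\ell v_i-\cN_t(v_i)-f .
\]
The operator $|D|^\ell$ is continuous on $\mathcal A$. By \eqref{Nt} and induction on $i$,
\begin{equation}\label{iter}
|v_{i+1}-v_i|_{j,n+1}\le C_{i,j}|\mu|^{-3i/4}\qquad\text{for all }j,
\end{equation}
provided that $t$ is large, depending on $i$ and $f$.

Fix $i$, to be chosen below. Set $\kappa=(|\mu|/c_m)^{1/\ell}$ and $\bar v=v_i(\cdot/\kappa)$, and seek $\tilde v$ in the form $v_i(x)+\hat v(\kappa x)$. The equation becomes
\begin{equation}\label{last}
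(\operatorname{sign}\mu)\,|D|^\ell\hat v-\hat v=V_0\hat v+\cQ(x,\hat v)+g,
\end{equation}
where
\[
V_0=\cN_t'(\bar v),\qquad \cQ(x,s)=s^2\int_0^1(1-\sigma)\cN_t''(\bar v+\sigma s)\,d\sigma,\qquad g=(v_i-v_{i+1})(\cdot/\kappa).
\]

We check the assumptions of Theorem \ref{T4}, with $h=0$ and $M=|\mu|^{n+2}$. For large $t$ one has $1\le\kappa\le C|\mu|$, and
\[
|\phi(\cdot/\kappa)|_{N,n+1}\le\kappa^{n+1}|\phi|_{N,n+1}\qquad\text{for }\phi\in\mathcal A .
\]
By \eqref{Nt} and \eqref{iter},
\[
\jb x^{1/2}|V_0|+|x\cdot\nabla V_0|\le C_i\kappa^{1/2}|\mu|^{-3/4}\le C_i'|\mu|^{-1/4}.
\]
Thus (i) holds for large $t$. So does (ii), with $s^2\cQ_2=\cQ-\cN_t(s)$. Finally,
\[
|g|_{N,n+1}\le C_i|\mu|^{n+1-3i/4}.
\]
Since $P$ depends only on $n$ and $\ell$, we can fix $i$ so that (iii) holds for all large $t$.

If $\mu>0$, Theorem \ref{T4} provides a solution $\hat v\in C_b^\infty(\rn)$ of \eqref{last} with $|\hat v|_{0,d}\le1$. If $\mu<0$, write \eqref{last} as
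\[
\hat v=-(1+|D|^\ell)^{-1}\big(V_0\hat v+\cQ(x,\hat v)+g\big).
\]
The multiplier is admissible, and $V_0$ and $\partial_s\cQ$ are uniformly $O(|\mu|^{-3/4})$. For large $t$, the right-hand side is therefore a contraction on the ball $|\hat v|_{0,d}\le1$. Its fixed point belongs to $C_b^\infty(\rn)$, by a bootstrap argument.

In both cases $v=\mu^{-1}\big(v_i+\hat v(\kappa\,\cdot)\big)$ solves \eqref{red}, and $w=\mathcal Ev$ satisfies \eqref{decay}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:sharp}]
Let $\psi=\jb x^{-n-1}$. Since $\psi\in\mathcal A$, one has $c_m\big||D|^\ell\psi\big|\le C_1\psi$ for some constant $C_1$. The Poisson integral of $\psi$ is $(1+x_{n+1})\big(|x|^2+(1+x_{n+1})^2\big)^{-(n+1)/2}$. Hence the derivatives of $\mathcal E\psi$ of order $j$ are $O(|X|^{-n-j})$ as $|X|\to\infty$.

Set $\phi_R=\eta_0(|X|/R)\,\mathcal E\psi$, with $\eta_0\ge0$ as in Section \ref{S:helm}. The cut-off is even in $x_{n+1}$. So $\phi_R$ satisfies the homogeneous boundary conditions in \eqref{Pm}, and, by \eqref{DtN},
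\[
|\partial_{n+1}\Delta^{m-1}\phi_R|\le C_1\phi_R\qquad\text{on }\partial\rnp .
\]
Moreover, $\Delta^m\phi_R$ is supported in $\{R\le|X|\le2R\}$ and is $O(R^{-n-2m})$.

Suppose that $u$ solves \eqref{Pm} and $u(X)=o(|X|^\ell)$. Green's formula gives
\begin{align*}
\int_{\rn}(\cN(u)+f)\phi_R\,dx&=(-1)^m\int_{\rn}u\,\partial_{n+1}\Delta^{m-1}\phi_R\,dx+\int_{\rnp}u\,(-\Delta)^m\phi_R\,dX\\
&\le C_1\int_{\rn}|u|\phi_R\,dx+o(1)
\end{align*}
as $R\to\infty$. Therefore
\[
\int_{\rn}f\psi\,dx\le\max\Big\{0,\ \sup_{t\in\R}\big(C_1|t|-\cN(t)\big)\Big\}\int_{\rn}\psi\,dx .
\]
The right-hand side is finite and does not depend on $f$.
\end{proof}

\end{document}
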